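\documentclass[nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\by}{\bar{y}}
\newcommand{\bd}{\bar{\partial}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\curl}{{\rm curl}}
\numberwithin{equation}{section}

\begin{document}

\title{Manifest duality near (anti) de Sitter space-time for all spins, depths and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local, manifestly duality-invariant action for every totally symmetric bosonic gauge field on four-dimensional anti de Sitter or de Sitter space-time, massless or partially massless, of any spin and any depth. The space-like foliation is arbitrary. The constraints are solved by one unconstrained complex potential, whose phase rotations are the duality transformations and whose field strength is given by a self-adjoint differential operator. The time function that defines the foliation turns out to be pure gauge, so the action is manifestly covariant as well. Explicit tensor formulas are given for the massless and the partially massless graviton.
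\end{abstract}

\maketitle

\section{Introduction}

Electric-magnetic duality is a symmetry of the Maxwell action, and it acts locally once the Gauss constraint has been solved by a second potential \cite{DT}. The same holds for linearized gravity. The constraints were solved in terms of two potentials around Minkowski space-time in \cite{HT}, around de Sitter (dS) space-time in \cite{JLR}, and around anti de Sitter (AdS) space-time by H\"ortner \cite{Hortner}; see also \cite{LP}. In flat space the construction extends to all integer spins \cite{HHL}. Each of these analyses uses a special foliation, which in \cite{Hortner} is that of Poincar\'e coordinates. Moreover, a cosmological constant enlarges the list of gauge fields. For each spin $s$ there are $s$ of them, labelled by a depth $t=0,\dots,s-1$ and carrying the helicities $\pm(t+1),\dots,\pm s$ \cite{PM}. The one with $t=s-1$ is massless and the others are called partially massless.

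\medskip

In this article we treat all these fields at once, for either sign of $\Lambda\neq0$ and for an arbitrary space-like foliation. We prove that the general solution of the constraints is given by differential operators acting on an unconstrained complex potential $Z$, which consists of one traceless symmetric spatial tensor of each rank $t+1,\dots,s$. Substitution turns the action into a local functional whose Lagrangian is invariant under $Z\rightarrow e^{i\theta}Z$ and whose equations of motion are equivalent to the original ones. Deformations of the foliation are gauge symmetries of this functional. The setting of \cite{Hortner} is the case $s=2$, $t=1$, with one particular choice of time.

\medskip

Duality of partially massless fields was found by Deser and Waldron \cite{DW}, for actions reduced to transverse-traceless helicity components in the flat slicing of dS. That reduction is non-local in space. Hinterbichler and Joyce \cite{HJ} gave a local and covariant form of the duality for all spins and depths, but only for the field equations, and pointed out that this does not establish invariance of the action. For spin two a dual action is known \cite{BCC}, in which the two dual fields do not appear symmetrically. We are not aware of a previous local duality-symmetric action for any partially massless field. The obstacle is that the constraints couple the $s-t$ helicity pairs through derivatives. We overcome it with an identity, valid only for $\Lambda\neq0$, which recovers the whole field strength from one of its derivatives.

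\medskip

Several ingredients come from earlier work. We start from the frame-like formulation of Skvortsov and Vasiliev \cite{SV}. Our potential and field strength are closely related to the two independent variables of the chiral formulation of Basile, Dhasmana and Skvortsov \cite{BDS}. Extracting potentials from a twisted de Rham complex is the idea behind the Bernstein-Gelfand-Gelfand construction \cite{BGG}, although we use none of its results. For the massless graviton, potentials for the linearized constraints on curved slices were studied in \cite{BC}, and Delay \cite{Delay} constructs them on arbitrary space-like hypersurfaces of constant curvature space-times. The mechanism that restores covariance is that of Pasti, Sorokin and Tonin \cite{PST}. Chen, Joung and Mkrtchyan \cite{CJM} have obtained a covariant duality-symmetric action for the graviton in Minkowski space, and have extended their method to other singletons. They also work with constrained forms valued in a finite-dimensional representation, but rely on the conformal symmetry of massless fields, which is not needed here.

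\medskip

Section II presents the action and its constraints, which are solved in Section III. In Section IV we derive the duality-invariant action, its equations of motion and its covariance. Section V works out the two fields of spin two, and Section VI contains our conclusions. The spinor identities are proved in the Appendix.

\section{The linearized action principle}

Let $M$ be a region of AdS or dS foliated by the space-like level sets of a function $\tau$. We take $M\cong I\times\Sigma$, with $I$ an interval and $\Sigma$ diffeomorphic to $\mathbb{R}^3$ or $S^3$. This includes the Poincar\'e patch, global AdS, and the flat, open, closed and static slicings of dS. The topology serves only to ensure that closed one-forms and two-forms are exact.

\medskip

We use two-component spinors, with $\epsilon^{01}=\epsilon_{01}=1$ and $\kappa^A=\epsilon^{AB}\kappa_B$. The background frame is $e^{AA'}$, the unit normal to the leaves obeys $n_{AA'}n^{AA'}=1$, and the lapse is defined by $d\tau=N^{-1}n_{AA'}e^{AA'}$. In local computations we carry the coordinates along the normal, so that $\partial_\tau=Nn$. A form is called spatial if its contraction with $n$ vanishes. A field of type $(a,b)$ is written as a polynomial of degrees $a$ and $b$ in commuting spinors $y^A$ and $\by^{A'}$, whose derivatives are $\partial_A$ and $\bd_{A'}$. The covariant derivative has four irreducible parts (see e.g. \cite{ABB}),
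\bea
\nabla_{++}=y^A\by^{A'}\nabla_{AA'},&\qquad&\nabla_{+-}=y^A\bd^{A'}\nabla_{AA'},\nonumber\\
\nabla_{-+}=\partial^A\by^{A'}\nabla_{AA'},&\qquad&\nabla_{--}=\partial^A\bd^{A'}\nabla_{AA'},
\eea
where the signs indicate the change in $a$ and $b$.

\medskip

A gauge field of spin $s\geq1$ and depth $t$ is a real one-form $W$ with values in the irreducible representation $V$ of $so(3,2)$ or $so(4,1)$ whose Young diagram has rows of lengths $s-1$ and $t$ \cite{SV}. Under the Lorentz algebra the complexification of $V$ splits into components of type $(a,b)$,
\be
V_{\mathbb C}=\bigoplus V_{a,b},\qquad (a,b)=(p+q,p-q),\qquad t\leq p\leq s-1,\qquad |q|\leq t.
\ee
They are mutually orthogonal for the invariant bilinear form $\langle\,,\rangle$, and complex conjugation exchanges $a$ and $b$. We set
\be
m=s+t+1,\qquad r=s-t-1.
\ee
Then $V_{m-2,r}$ is the only component with the largest value of $a$, and $V_{r,m-2}$ is the only one with the largest value of $b$.

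\medskip

The background defines a flat connection $D=\nabla+\sigma$, and the gauge transformations are $\delta W=D\xi$. The term $\sigma$ is built from the translation generators. It maps $V_{a,b}$ to the components $V_{a\pm1,b\pm1}$ by constant multiples of
\be
e^{AA'}y_A\by_{A'},\qquad e^{AA'}y_A\bd_{A'},\qquad e^{AA'}\partial_A\by_{A'},\qquad e^{AA'}\partial_A\bd_{A'}.\label{sigma}
\ee
The constants that link neighbouring components with $p=s-1$ are non-zero. Indeed, the highest weight vectors of these components have weights $(s-1,q)$ and form a multiplet of spin $t$ for the $sl(2)$ of a short root, whose raising and lowering generators are translations.

\medskip

A field $C$ of type $(m,r)$ defines a two-form with values in $V_{m-2,r}$,
\be
\cF(C)_{AA'BB'}=\frac{1}{m(m-1)}\,\epsilon_{A'B'}\partial_A\partial_B C,
\ee
and we choose the orientation so that $*\cF=i\cF$. The operator $\Theta^{A'}=e^{AA'}\partial_A\wedge$ annihilates $\cF$, because a product of three forms $e^{AA'}$ symmetrized in the unprimed indices vanishes. Only the last two terms of (\ref{sigma}) act on $V_{m-2,r}$, and both contain $\Theta$. Hence
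\be
D\cF=\nabla\cF,\qquad \Theta^{A'}D\cF=0.\label{theta}
\ee
The three-form $\nabla\cF$ is dual to the divergence of $\cF$, so it is algebraically equivalent to $\partial^A\nabla_{AA'}C$.

\medskip

We take from \cite{SV,unfold} the field equations, including those that define the auxiliary components of $W$. They state that the curvature is a generalized Weyl tensor obeying Maxwell-like equations:
\be
DW=F,\qquad F=\re\cF(C),\qquad D{*F}=0.\label{eom}
\ee
The action is quadratic in the curvature \cite{MM,SV},
\be
S=-\frac12\int\langle DW\wedge J\,DW\rangle,\label{S}
\ee
where $J$ is a real, symmetric, Lorentz-invariant algebraic operator and $S$ is parity-even. For $t\geq1$ the operator $J$ acts only on $V$. For $t=0$ it also acts on the form indices, as in Maxwell theory. We need just one property of $J$. The type $(m,r)$ occurs once among $V$-valued two-forms, so $J$ acts on $\cF(C)$ as a constant, which is imaginary by parity. The constant is non-zero, since otherwise the symplectic form would vanish on all solutions. Absorbing a real factor in $\langle\,,\rangle$, we have $JF=*F$ for $F=\re\cF(C)$.

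\medskip

The first-order form of (\ref{S}) is
\be
S_1=\int\Big(\frac12\langle F\wedge JF\rangle-\langle DW\wedge JF\rangle\Big).\label{S1}
\ee
The pull-back $w$ of $W$ to a leaf is conjugate to the pull-back of $JF$, and the normal component of $W$ is a Lagrange multiplier. The constraints are the equations (\ref{eom}) that contain no time derivatives:
\be
F=\re\cF(C),\qquad D_\Sigma w=F|_\Sigma,\qquad D_\Sigma(*F)|_\Sigma=0.\label{constraints}
\ee
For $s=2$, $t=1$, the action (\ref{S}) is the linearized MacDowell-Mansouri action. In that case (\ref{constraints}) amounts to the vanishing of the spatial torsion together with the linearized Arnowitt-Deser-Misner (ADM) constraints.

\section{Resolution of the constraints}

We allow the fields to be complex and write $\iota C=\cF(C)|_\Sigma$. The map $\iota$ is injective, since a self-dual two-form is determined by its pull-back to a space-like hypersurface. The problem is to find all $C$ for which $\iota C$ is closed. We first identify the potential. We then express $C$ through it by a covariant identity, restrict that identity to a leaf, and take its adjoint.

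\medskip

The vector
\be
\ell^{BB'}=\epsilon^{AB}n_{AA'}\by^{A'}\by^{B'}
\ee
is tangent to the leaves. The potential associated with a one-form $w$ on $\Sigma$ is the field of type $(r,m)$ given by
\be
Z=\pi w:=\ell^{BB'}(w_{r,m-2})_{BB'}.\label{pi}
\ee
Under spatial rotations it splits into complex traceless symmetric tensors of ranks $t+1,\dots,s$.

One-forms and two-forms on $\Sigma$ have spin one. The map $\pi$ couples this spin to the $m-2$ primed indices of $V_{r,m-2}$ and keeps the highest spin, $m/2$. Likewise, the image of $\iota$ is the highest spin obtained by coupling it to the $m-2$ unprimed indices of $V_{m-2,r}$. Therefore
\be
\langle\bar w\wedge\iota C\rangle=(\pi w,C)\,{\rm vol}_\Sigma\label{pairing}
\ee
defines a non-degenerate algebraic pairing between the types $(r,m)$ and $(m,r)$, antilinear in its first argument.

We shall also use that a two-form on $\Sigma$ with values in $V_{m-2,r}$ lies in the image of $\iota$ if and only if $\Theta^{A'}$ annihilates it. To see this, note that the transpose of $\Theta$ is proportional to $\chi_{A'}\mapsto y_A\chi_{A'}e^{AA'}|_\Sigma$. This map is injective, because a matrix of rank one cannot be a multiple of $n_{AA'}$. So $\Theta$ is onto, and its kernel has dimension $[3(m-1)-2(m-2)](r+1)=(m+1)(r+1)$, which is the rank of $\iota$.

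\medskip

Now let $\cW$ be any complex one-form on $M$ and $C$ any field of type $(m,r)$, and put
\be
E=D\cW-\cF(C).
\ee
We write $\equiv$ for equality up to a linear differential operator acting on $E$. Since $D\cF=-DE$, we have $\partial^A\nabla_{AA'}C\equiv0$. As shown in the Appendix, this implies
\be
\nabla_{-+}^{\,r}\nabla_{+-}^{\,r}C\equiv\gamma_1\cdots\gamma_r\,C,\qquad
\gamma_k=\frac{\lambda}{2}\,k(k+2t+1)(m+k)(r+1-k),\label{recover}
\ee
where $\lambda$ is a non-zero multiple of $\Lambda$. None of $\gamma_1,\dots,\gamma_r$ vanishes, so $C$ can be recovered from the field $\nabla_{+-}^{\,r}C$, of type $(2s,0)$.

To compute the latter, define for any two-form $R$
\be
R^+=\frac12\,y^Ay^B\epsilon^{A'B'}R_{AA'BB'},\qquad R^-=\frac12\,\epsilon^{AB}\by^{A'}\by^{B'}R_{AA'BB'},
\ee
so that $\cF^+=C$ and $\cF^-=0$. Consider the components with $a+b=2s-2$, for which $r\leq a\leq m-2$, and decompose
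\be
y^A(\cW_{a,b})_{AA'}=\bd_{A'}\Phi_a+\by_{A'}\Psi_a.
\ee
Here $\Phi_a$ has type $(a+1,b+1)$ and $\Psi_a$ has type $(a+1,b-1)$, with $\Psi_a=0$ if $b=0$. The terms of $\sigma$ that contain $y_A$ drop out of $(D\cW)^+$, and there is no component $V_{a+1,b+1}$. The only term left is $g_a\,e^{AA'}\partial_A\by_{A'}\wedge\cW_{a+1,b-1}$, with a constant $g_a\neq0$. We find
\be
(D\cW)^+_{a,b}=\nabla_{+-}\Phi_a+\nabla_{++}\Psi_a-g_a(a+1)\,b\,\Phi_{a+1},
\ee
the last term being absent for $a=m-2$. The left-hand side is $\equiv0$ for $a<m-2$ and $\equiv C$ for $a=m-2$.

Apply $\nabla_{+-}^{\,b}$ to this equation. This operator commutes with $\nabla_{++}$ (see the Appendix) and annihilates $\Psi_a$, which has only $b-1$ primed indices. Hence
\be
\nabla_{+-}^{\,b+1}\Phi_a\equiv g_a(a+1)\,b\,\nabla_{+-}^{\,b}\Phi_{a+1}\quad(a<m-2),\qquad
\nabla_{+-}^{\,r+1}\Phi_{m-2}\equiv\nabla_{+-}^{\,r}C.
\ee
Chaining these relations from $a=r$ to $a=m-2$ and using (\ref{recover}), we arrive at the covariant identity
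\be
C\equiv\kappa\,\nabla_{-+}^{\,r}\nabla_{+-}^{\,m-1}\Phi_r,\qquad
\kappa^{-1}=\prod_{k=1}^{r}\gamma_k\prod_{a=r}^{m-3}g_a(a+1)(2s-2-a)\neq0.\label{cov}
\ee

\medskip

To restrict (\ref{cov}) to a leaf we fix the normal component of $\cW$. Let $Z=\pi\cW$ and
\be
\Omega_B(Z)=\frac{2}{m}\,n_B{}^{B'}\bd_{B'}Z.
\ee
We call $\cW$ adapted if $\by^{B'}(\cW_{r,m-2})_{BB'}=\Omega_B(Z)$. Both sides give $Z$ upon contraction with $\epsilon^{AB}n_{AA'}\by^{A'}$, so in general they differ by $n_{BB'}\by^{B'}\chi$ for some polynomial $\chi$. An algebraic shift of the normal component therefore makes any one-form adapted. For an adapted form,
\bea
\Phi_r&=&\frac{1}{m-1}\,y^B\Omega_B(Z),\label{Phi}\\
E^-_{r,m-2}&=&\cP Z:=\epsilon^{AB}\by^{A'}\nabla_{AA'}\Omega_B(Z)=\nabla_nZ+\dots,\label{P}
\eea
where the dots contain no normal derivatives of $Z$. In (\ref{P}) we used that every term of $\sigma$ mapping into $V_{r,m-2}$ contains $\by_{A'}$, and so drops out of $(D\cW)^-$. We now define the tangential operator
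\be
BZ=\frac{\kappa}{m-1}\,\nabla_{-+}^{\,r}\nabla_{+-}^{\,m-1}\big[y^A\Omega_A(Z)\big]\Big|_{\cP Z=0}.\label{B}
\ee
The notation means that all normal derivatives of $Z$ are eliminated by means of $\cP Z=0$. The order of $B$ is at most $r+m-1=2s-1$.

\medskip

Take arbitrary $w$ and $C$ on one leaf, and write $D\cF=d\tau\wedge v+\zeta$ with $v$ and $\zeta$ spatial. We extend $w$ and $C$ away from the leaf by the following conditions:
\begin{enumerate}
\item $\cW$ is adapted, and its other normal components vanish.
\item $E$ is spatial.
\item The part of $v$ of highest spin, that is, its projection on the image of $\iota$, vanishes.
\end{enumerate}
The second condition gives $\partial_\tau w$ in terms of tangential derivatives. The third does the same for $\partial_\tau C$, because $v=\iota\,\partial_\tau C+\dots$. They thus determine the Taylor series of $w$ and $C$ in $\tau$, of which only finitely many terms are needed.

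By (\ref{theta}), the pull-back of $\Theta^{A'}v$ is an algebraic function of $\zeta$. By the third condition and the description of the kernel of $\Theta$, so is $v$ itself. In a $D$-parallel frame, the identity $DE=-D\cF$ reads
\be
D_\Sigma E=-\zeta,\qquad\partial_\tau E=-v.
\ee
Hence $\partial_\tau E$ is a tangential operator acting on $E$. By (\ref{P}), $\partial_\tau Z$ is a tangential operator acting on $Z$ and $E$. Iterating, all normal derivatives of $Z$ and $E$ on the leaf are tangential operators acting on $\pi w$ and $D_\Sigma w-\iota C$. Substitution in (\ref{cov}) gives
\be
C=B\pi w-\rho\,(D_\Sigma w-\iota C)
\ee
for all $w$ and $C$, where $\rho$ is a linear differential operator on $\Sigma$ that depends only on the background. Setting first $w=0$ and then $C=0$, we obtain
\be
\rho\,\iota=1,\qquad\rho\,D_\Sigma=B\pi.\label{rho}
\ee

\medskip

Finally, let $L$ be the formal adjoint of $\rho$, defined by
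\be
\int_\Sigma(Z,\rho R)\,{\rm vol}_\Sigma=\int_\Sigma\langle\overline{LZ}\wedge R\rangle
\ee
for compactly supported two-forms $R$. It is a differential operator from potentials to $V$-valued one-forms. By (\ref{pairing}), $\pi$ is the adjoint of $\iota$. Also, $D_\Sigma$ acting on one-forms is its own adjoint. The adjoints of (\ref{rho}) are therefore $\pi L=1$ and $D_\Sigma L=\iota B^\dagger$. Applying $\rho$ to the second equation and using the first, we get $B=B^\dagger$. In summary,
\be
\pi L=1,\qquad D_\Sigma L=\iota B,\qquad B^\dagger=B.\label{main}
\ee
These relations have three consequences.
\begin{enumerate}
\item[(a)] {\it If $D_\Sigma w=\iota C$, then $C=B\pi w$.} This follows by applying $\rho$.
\item[(b)] {\it The form $\iota C$ is closed if and only if $C=BZ$ for some $Z$.} The form $\iota BZ$ is exact by (\ref{main}). Conversely, a closed form $\iota C$ equals some $D_\Sigma w$, and (a) applies.
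\item[(c)] {\it $BZ=0$ if and only if $Z=\ell^{AA'}\nabla_{AA'}\xi$, with $\xi$ of type $(r,m-2)$.} For a $V$-valued function $\xi$ one has $\pi D_\Sigma\xi=\ell^{AA'}\nabla_{AA'}\xi_{r,m-2}$, since $\sigma$ drops out as in (\ref{P}). This is annihilated by $B$, by (a). Conversely, if $BZ=0$ then $LZ$ is closed, so $LZ=D_\Sigma\xi$ and $Z=\pi D_\Sigma\xi$.
\end{enumerate}
Statement (a) also shows that $B$ depends only on the leaf, and not on the foliation to which it belongs.

\medskip

We return to the real constraints (\ref{constraints}). Since $*F=-\im\cF$, they imply that both the real and the imaginary part of $\iota C$ are closed. By (b), $C=BZ$, and then $w-\re LZ$ is closed. The general solution of the constraints is thus
\be
w=\re LZ+D_\Sigma\xi,\qquad C=BZ,\label{solution}
\ee
with $Z$ arbitrary and $\xi$ an arbitrary real gauge parameter. The ambiguity in $Z$ is exactly the one given in (c). No differential operator has been inverted in the construction of $B$ and $L$, and no fall-off condition has been imposed.

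\section{Manifest duality invariance}

Let $Z$ be an arbitrary function of space and time. Let $\cW=W^1+iW^2$ be a one-form whose pull-back to each leaf is $LZ$, and let $\cF=\cF(BZ)=F^1+iF^2$. By (\ref{main}),
\be
E=E^1+iE^2=D\cW-\cF=d\tau\wedge u\label{pair}
\ee
for a spatial one-form $u$. By (\ref{solution}), every configuration that obeys the constraints has the form $W=W^1$, $F=F^1$, up to a gauge transformation.

We substitute it in (\ref{S1}), using $JF^1=-F^2$ and $\langle E^1\wedge E^2\rangle=0$. The Lagrangian becomes
\be
\langle E^1\wedge F^2\rangle+\frac12\langle F^1\wedge F^2\rangle={\cal L}+\frac12\,d\langle W^1\wedge DW^2\rangle,\label{subst}
\ee
with
\be
{\cal L}=\frac12\langle E^1\wedge F^2\rangle-\frac12\langle E^2\wedge F^1\rangle=\frac12\,\im\langle\bar E\wedge\cF\rangle.\label{Lag}
\ee
For $t\geq1$ the action (\ref{S}) takes the same value, because it differs from (\ref{S1}) by a term quadratic in $E^1$ that contains $d\tau$ twice.

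A change in the normal component of $\cW$ alters ${\cal L}$ by a total derivative, since $d\tau\wedge D\cF=0$. We may therefore take $\cW$ adapted. Equation (\ref{pair}) gives $E^-_{r,m-2}=N^{-1}\pi u$, so $\pi u=N\cP Z$. With (\ref{pairing}) we obtain
\be
\boxed{\;S[Z]=\frac12\,\im\int d\tau\,d^3x\,N\sqrt g\;(\cP Z,BZ)\;}\label{action}
\ee
where $g$ is the induced metric, and $\cP$ and $B$ are given by (\ref{P}) and (\ref{B}). By (a), the same argument applies to any pair $(\cW,C)$ with $d\tau\wedge E=0$: up to a total derivative, ${\cal L}$ is the Lagrangian of (\ref{action}) evaluated at $Z=\pi\cW$.

The operators $\cP$ and $B$ are complex-linear and the pairing is sesquilinear. The Lagrangian in (\ref{action}) is therefore invariant under
\be
Z\rightarrow e^{i\theta}Z.\label{duality}
\ee
This is an $SO(2)$ rotation of the real and imaginary parts of the spatial tensors contained in $Z$. It acts on the field strength by $F\rightarrow F\cos\theta+{*F}\sin\theta$, so it is electric-magnetic duality. The action is also invariant under the transformations in (c) with time-dependent parameters, because $B$ annihilates them and they can be induced by $\delta\cW=D\xi$.

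\medskip

Let us verify that (\ref{action}) has the right dynamics. Two-forms of opposite duality have zero wedge product, so $\langle\bar\cF\wedge\delta\cF\rangle=0$. Also $\langle\bar E\wedge\delta E\rangle=0$. Hence
\be
\langle\bar E\wedge\delta\cF\rangle+\langle\bar\cF\wedge\delta E\rangle=\langle D\bar\cW\wedge D\delta\cW\rangle,
\ee
which is exact. For compactly supported $\delta Z$, the two terms in the variation of (\ref{Lag}) thus contribute equally, and
\be
\delta S=\im\int\langle D\delta\bar\cW\wedge\cF\rangle=\im\int\langle\delta\bar\cW\wedge D\cF\rangle.
\ee
The pull-back of $\cF$ is closed, so $D\cF=d\tau\wedge v$. By (\ref{theta}), $\Theta$ annihilates the pull-back of $v$, which is therefore equal to $\iota C'$ for some $C'$. It follows that
\be
\delta S=-\im\int d\tau\,d^3x\,\sqrt g\;(\delta Z,C'),
\ee
and the equation of motion is $C'=0$, that is, $D\cF=0$.

The identity $DE=-D\cF$ gives, off shell,
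\be
D_\Sigma u=v.\label{Du}
\ee
On shell, then, $u=D_\Sigma\chi$, and the shift $\cW\rightarrow\cW+\chi\,d\tau$ sets $E=0$. The result is the twisted self-duality equation
\be
DW^2=-{*DW^1},
\ee
and $W^1$ solves (\ref{eom}). Conversely, a solution of (\ref{eom}) gives a closed form $\cF=F-i{*F}$. By (b) it comes from a potential $Z$, which then solves the equation of motion of (\ref{action}). In both theories a solution is determined by $\cF$ up to gauge transformations, so the correspondence between gauge orbits is one-to-one.

\medskip

The action (\ref{action}) is built covariantly from the background metric, the scalar $\tau$ and the spinor field $Z$. We may therefore treat $\tau$ as a dynamical field with time-like gradient. For an arbitrary function $\varphi$, consider
\be
\delta\tau=\varphi,\qquad\delta\cW=\varphi\,u,\qquad\delta C=\varphi\,C'.\label{PST}
\ee
The condition $d\tau\wedge E=0$ is preserved, since by (\ref{Du})
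\be
\delta(d\tau\wedge E)=d\varphi\wedge d\tau\wedge u+d\tau\wedge(d\varphi\wedge u+\varphi\,Du-\varphi\,v)=0.
\ee
The Lagrangian (\ref{Lag}) does not contain $\tau$ explicitly. Up to a total derivative its variation is
\be
\frac12\,\im\big[\langle D(\varphi\bar u)\wedge\cF\rangle+\varphi\,d\tau\wedge\langle\bar u\wedge v\rangle\big]
\simeq\frac{\varphi}{2}\,\im\big[\langle\bar u\wedge d\tau\wedge v\rangle+d\tau\wedge\langle\bar u\wedge v\rangle\big]=0.
\ee
Varying $Z=\pi\cW$ with $\cW$ adapted, we conclude that (\ref{action}) has the local symmetry
\be
\delta\tau=\varphi,\qquad\delta Z=\varphi\,N\cP Z+\epsilon^{AB}\,\delta n_{AA'}\,\by^{A'}\Omega_B(Z).
\ee
The field $\tau$ is pure gauge, and its equation of motion follows from that of $Z$. Duality invariance and covariance are thus manifest at the same time.

\section{The fields of spin two}

For $s=2$ the operator $L$ can be found by hand, which provides an independent check of (\ref{main}). In this section $g_{ij}$ is the positive-definite induced metric, $\nabla$ is its Levi-Civita connection and $K_{ij}$ is the extrinsic curvature. The leaf is still arbitrary.

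\medskip

For the graviton ($t=1$), the potential is a complex traceless symmetric tensor $Z_{ij}$. Define
\be
(\curl\,T)_{ij}=\epsilon_i{}^{kl}\nabla_kT_{lj},\qquad
(\curl_\pm T)_{ij}=(\curl\,T)_{ij}\pm i\epsilon_i{}^{kl}\epsilon_j{}^{pq}K_{kp}T_{lq},\qquad
T^{\vee}_{ij}=T_{ji}-\frac12g_{ij}T^k{}_k.
\ee
The components of $\cW$ are the perturbations of the frame and of the Ashtekar connections $A^\pm=\Gamma\pm iK$. We let $A^+$ correspond to $V_{0,2}$. The Gauss-Codazzi equations of the background say that the magnetic fields of $A^\pm$ equal $-\Lambda/3$ times the densitized triad. It is known that this relation, imposed on $A^+$ alone, solves the complex constraints \cite{Samuel}.

Linearize it with $\delta A^+=Z$ and triad perturbation $f_{ij}$. This gives $(\curl_+Z)_{ij}=\frac{\Lambda}{3}(f_{ji}-g_{ij}f^k{}_k)$. The torsion equation reads $(\curl f)_{ij}=\delta\Gamma_{ji}-g_{ij}\delta\Gamma^k{}_k$. Both are solved algebraically:
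\be
f=\frac{3}{\Lambda}(\curl_+Z)^\vee,\qquad\delta\Gamma=(\curl f)^\vee.
\ee
Up to gauge transformations, the general solution of the linearized ADM constraints is then
\be
\delta g_{ij}=2\,\re f_{(ij)},\qquad\delta K_{ij}=\re\big[i(\delta\Gamma-Z)_{ij}+K_i{}^kf_{jk}\big].
\ee
The field strength is the failure of the same relation for $A^-$, whose perturbation is $2\delta\Gamma-Z$. This yields
\be
BZ\propto\frac{3}{\Lambda}\,\curl_-\Big(\curl\,(\curl_+Z)^\vee\Big)^\vee-\curl\,Z,
\ee
which is visibly self-adjoint. The Poincar\'e slices used in \cite{Hortner} have $K_{ij}=0$. On them $\delta g_{ij}$ involves only $\re Z$ and $\delta K_{ij}$ only $\im Z$, which is the familiar pattern of two separate potentials. On a general leaf the extrinsic curvature mixes the two.

\medskip

For the partially massless graviton ($t=0$), $\cW$ consists of one-forms $f^a$ and $A$. In mostly plus signature their curvatures are $R^a=\nabla f^a+\frac{\Lambda}{3}e^a\wedge A$ and $R=dA-e_a\wedge f^a$, with the space-time connection in the first term. Let $f_{ij}$ and $f_i$ be the pull-backs of $f^j$ and $f^0$. The curvatures, pulled back and dualized to vectors, are
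\bea
R_{ij}&=&\epsilon_i{}^{kl}(\nabla_kf_{lj}+K_{kj}f_l)+\frac{\Lambda}{3}\epsilon_{ijk}A^k,\nonumber\\
R^0_i&=&\epsilon_i{}^{kl}(\nabla_kf_l+K_k{}^jf_{lj}),\qquad R_i=\epsilon_i{}^{kl}(\nabla_kA_l+f_{kl}).
\eea
For a suitable orientation, they lie in the image of $\iota$ when
\be
R_i=0,\qquad R^k{}_k=0,\qquad\epsilon_i{}^{jk}R_{jk}=iR^0_i.\label{pmcond}
\ee
The potential consists of a traceless symmetric tensor $Z_{ij}$ and a vector $Z_i$. The solution is
\bea
f_{ij}&=&Z_{ij}+\epsilon_{ijk}\alpha^k,\qquad f_i=Z_i-i\alpha_i,\qquad\alpha_i=-\frac12\epsilon_i{}^{jk}\nabla_jA_k,\nonumber\\
\frac{2\Lambda}{3}A_i&=&i\epsilon_i{}^{kl}(\nabla_kZ_l+K_k{}^jZ_{lj})-\nabla^jZ_{ij}-K^j{}_jZ_i+K_i{}^jZ_j.
\eea
The first condition in (\ref{pmcond}) is the definition of $\alpha_i$, and the second is $\nabla^i\alpha_i=0$. In the third, $\alpha_i$ contributes the same expression
\be
\epsilon_i{}^{jk}\nabla_j\alpha_k+iK_i{}^j\alpha_j-iK^j{}_j\alpha_i
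\ee
to both sides, so that what remains is the algebraic equation for $A_i$. The field strength is of third order in $Z$ and contains one inverse power of $\Lambda$, in agreement with (\ref{B}).

\section{Conclusions}

Duality is a local off-shell symmetry of every totally symmetric bosonic gauge field on AdS$_4$ and dS$_4$. The constraints are solved by (\ref{solution}) on any space-like hypersurface, and the action takes the form (\ref{action}) for all spins and depths. For the massless graviton this removes the dependence of \cite{JLR,Hortner} on a special slicing. For partially massless fields it combines the invariance of the action found in \cite{DW} with the locality and covariance that \cite{HJ} established for the field equations.

\medskip

Our results concern the bulk action. The Lagrangian (\ref{Lag}) is strictly invariant, and it differs from the original one by the total derivative displayed in (\ref{subst}), which is not. We have imposed no conditions at the boundary of AdS. A given boundary condition is in general mapped by (\ref{duality}) to a different one, as discussed for the graviton in \cite{LP,WW}.

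\medskip

It was suggested in \cite{Hortner} that manifest covariance might be out of reach for duality-symmetric gravity. Section IV shows that there is no such conflict at the linearized level when $\Lambda\neq0$, as was found for flat space in \cite{CJM}. We make no claim about interactions.

\medskip

The operator $B$ contains $r=s-t-1$ inverse powers of $\Lambda$ that come from (\ref{recover}), so the flat limit of a partially massless field needs a separate analysis. Other questions left open are the half-integer spins, and the boundary theories obtained by adding the surface term in (\ref{subst}) and its duality rotations to the action.

\appendix
\section{Spinor identities in a constant curvature background}

On a field $\chi$ of type $(a,b)$, the Ricci identity is
\be
[\nabla_{AA'},\nabla_{BB'}]\chi=\lambda\big(\epsilon_{A'B'}\,y_{(A}\partial_{B)}+\epsilon_{AB}\,\by_{(A'}\bd_{B')}\big)\chi,\label{Ricci}
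\ee
which defines $\lambda$, a non-zero real multiple of $\Lambda$. The contraction of (\ref{Ricci}) with $y^Ay^B$ vanishes. So does its contraction with $\bd^{A'}\bd^{B'}$, since there is no invariant algebraic map from type $(a,b)$ to type $(a,b-2)$. The commutators $[\bd^{A'},\by^{B'}]=\epsilon^{A'B'}$ and $[\partial^A,y^B]=\epsilon^{AB}$ are antisymmetric, and we conclude that
\be
[\nabla_{+-},\nabla_{++}]=0,\qquad[\nabla_{+-},\nabla_{--}]=0.\label{commute}
\ee

Let $X_{A'}=y^A\nabla_{AA'}$ and $Y_{A'}=\partial^A\nabla_{AA'}$. Then
\be
(Y_{A'}X_{B'}-X_{B'}Y_{A'})\chi=\epsilon^{AB}\nabla_{AA'}\nabla_{BB'}\chi+y^C\partial^A[\nabla_{AA'},\nabla_{CB'}]\chi.
\ee
By (\ref{Ricci}), the part symmetric in $A'B'$ equals $\lambda(a+1)\,\by_{(A'}\bd_{B')}\chi$. We contract it with $\by^{(A'}\bd^{B')}$ and use the following identities, valid on polynomials of degree $b$:
\be
2(b+1)\,\by^{(A'}\bd^{B')}=(b+2)\,\by^{A'}\bd^{B'}+b\,\bd^{A'}\by^{B'},\qquad
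\by^{(A'}\bd^{B')}\,\by_{(A'}\bd_{B')}=-\frac12\,b(b+2).
\ee
The result is
\be
(b+2)(\nabla_{-+}\nabla_{+-}-\nabla_{++}\nabla_{--})+b\,(\nabla_{--}\nabla_{++}-\nabla_{+-}\nabla_{-+})=-\lambda(a+1)\,b(b+1)(b+2).
\ee
A second relation follows by exchanging $a$ with $b$ and $\nabla_{+-}$ with $\nabla_{-+}$. Eliminating $\nabla_{--}\nabla_{++}$ between the two gives
\be
a(b+1)\nabla_{-+}\nabla_{+-}-b(a+1)\nabla_{+-}\nabla_{-+}-(a-b)\nabla_{++}\nabla_{--}=\frac{\lambda}{2}\,ab(a+1)(b+1)(a-b).\label{Weitz}
\ee

Suppose now that $Y_{A'}C\equiv0$, so that $\nabla_{-+}C\equiv0$ and $\nabla_{--}C\equiv0$. The field $C_k=\nabla_{+-}^{\,k}C$ has type $(m+k,r-k)$, and $\nabla_{--}C_k\equiv0$ by (\ref{commute}). We claim that $\nabla_{-+}C_k\equiv\gamma_kC_{k-1}$ for $0\leq k\leq r$. This holds for $k=0$ with $\gamma_0=0$. If it holds for some $k<r$, then (\ref{Weitz}) applied to $C_k$ shows that it holds for $k+1$, with
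\be
\frac{\gamma_{k+1}}{(m+k+1)(r-k)}=\frac{\gamma_k}{(m+k)(r-k+1)}+\lambda\,(t+1+k).
\ee
The solution of this recursion is $\gamma_k=\frac{\lambda}{2}k(k+2t+1)(m+k)(r+1-k)$. Applying $\nabla_{-+}$ to $C_r$ a total of $r$ times gives (\ref{recover}).

\begin{thebibliography}{99}

\bibitem{DT}
S.~Deser and C.~Teitelboim, ``Duality transformations of Abelian and non-Abelian gauge fields,'' Phys.\ Rev.\ D {\bf 13}, 1592 (1976).

\bibitem{HT}
M.~Henneaux and C.~Teitelboim, ``Duality in linearized gravity,'' Phys.\ Rev.\ D {\bf 71}, 024018 (2005).

\bibitem{JLR}
B.~Julia, J.~Levie and S.~Ray, ``Gravitational duality near de Sitter space,'' JHEP {\bf 0511}, 025 (2005).

\bibitem{Hortner}
S.~H\"ortner, ``Manifest gravitational duality near anti de Sitter space-time,'' arXiv:1903.07763.

\bibitem{LP}
R.~G.~Leigh and A.~C.~Petkou, ``Gravitational duality transformations on (A)dS$_4$,'' JHEP {\bf 0711}, 079 (2007).

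\bibitem{HHL}
M.~Henneaux, S.~H\"ortner and A.~Leonard, ``Twisted self-duality for higher spin gauge fields and prepotentials,'' Phys.\ Rev.\ D {\bf 94}, 105027 (2016).

\bibitem{PM}
S.~Deser and R.~I.~Nepomechie, Annals Phys.\ {\bf 154}, 396 (1984); S.~Deser and A.~Waldron, Nucl.\ Phys.\ B {\bf 607}, 577 (2001); Yu.~M.~Zinoviev, arXiv:hep-th/0108192.

\bibitem{DW}
S.~Deser and A.~Waldron, ``PM = EM: Partially massless duality invariance,'' arXiv:1301.2238.

\bibitem{HJ}
K.~Hinterbichler, ``Manifest duality invariance for the partially massless graviton,'' arXiv:1409.3565; K.~Hinterbichler and A.~Joyce, ``Manifest duality for partially massless higher spins,'' arXiv:1608.04385.

\bibitem{BCC}
N.~Boulanger, A.~Campoleoni and I.~Cortese, ``Dual actions for massless, partially-massless and massive gravitons in (A)dS,'' Phys.\ Lett.\ B {\bf 782}, 285 (2018).

\bibitem{SV}
E.~D.~Skvortsov and M.~A.~Vasiliev, ``Geometric formulation for partially massless fields,'' Nucl.\ Phys.\ B {\bf 756}, 117 (2006).

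\bibitem{BDS}
T.~Basile, S.~Dhasmana and E.~Skvortsov, ``Chiral approach to partially-massless fields,'' arXiv:2212.06226.

\bibitem{BGG}
A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek, Ann.\ Math.\ {\bf 154}, 97 (2001); D.~M.~J.~Calderbank and T.~Diemer, J.\ Reine Angew.\ Math.\ {\bf 537}, 67 (2001).

\bibitem{BC}
R.~Beig and P.~T.~Chru\'sciel, ``On linearised vacuum constraint equations on Einstein manifolds,'' arXiv:2002.01174.

\bibitem{Delay}
E.~Delay, ``Natural potentials for TT tensors, divergence-free symmetric tensors and linearised relativistic initial data,'' arXiv:2611.09303.

\bibitem{PST}
P.~Pasti, D.~Sorokin and M.~Tonin, Phys.\ Rev.\ D {\bf 52}, R4277 (1995); Phys.\ Rev.\ D {\bf 55}, 6292 (1997).

\bibitem{CJM}
C.~Y.-R.~Chen, E.~Joung and K.~Mkrtchyan, ``Linearised gravity as edge modes \& manifest duality and Lorentz covariance,'' arXiv:2604.11884; ``Meet biform singletons in your area! Topological actions for edge modes,'' arXiv:2611.03780.

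\bibitem{ABB}
L.~Andersson, T.~B\"ackdahl and P.~Blue, ``Second order symmetry operators,'' Class.\ Quant.\ Grav.\ {\bf 31}, 135015 (2014).

\bibitem{unfold}
E.~D.~Skvortsov, ``Gauge fields in (A)dS$_d$ within the unfolded approach: algebraic aspects,'' arXiv:0910.3334; D.~S.~Ponomarev and M.~A.~Vasiliev, ``On action functionals and unfolded equations for symmetric massive fields,'' arXiv:1001.0062.

\bibitem{MM}
S.~W.~MacDowell and F.~Mansouri, Phys.\ Rev.\ Lett.\ {\bf 38}, 739 (1977); M.~A.~Vasiliev, Fortsch.\ Phys.\ {\bf 35}, 741 (1987).

\bibitem{Samuel}
A.~Ashtekar, Phys.\ Rev.\ Lett.\ {\bf 57}, 2244 (1986); J.~Samuel, ``Gravitational instantons from the Ashtekar variables,'' Class.\ Quant.\ Grav.\ {\bf 5}, L123 (1988).

\bibitem{WW}
R.~M.~Wald and X.~Wang, ``Alternative boundary conditions in asymptotically anti-de Sitter spacetimes,'' arXiv:2609.10805.

\end{thebibliography}
\end{document}
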